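# A short proof of the characterization of strong linear binarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanović, Moconja and Ilić proved that a complete theory of linearly ordered structures satisfies strong linear binarity exactly when it is, up to definitional equivalence, the theory of a colored order with convex equivalence relations. They also described all definable relations in such a theory. We prove both results from three short lemmas. The key observation is that strong linear binarity makes the automorphism group closed under pointwise maximum and minimum. One max–min formula then reduces arbitrary formulas to monotone ones.

## 1. The theorem and its background

Let $T$ be a complete theory with infinite models, in an arbitrary language $L$ containing a symbol $<$ that is interpreted as a linear order. *Definable* means definable without parameters. A *unary* formula has one free variable. An *initial part* is a downward closed set. An equivalence relation is *convex* if its classes are convex.

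If $f$ is a permutation and $f(X)=X$, we call $X$ *$f$-invariant*. We then write $f_X$ for the permutation that equals $f$ on $X$ and the identity elsewhere. *Strong linear binarity* is the following condition on $T$.

> **(SLB)** For every $M\models T$, every $f\in\operatorname{Aut}(M)$ and every $f$-invariant initial part $C$ of $M$, we have $f_C\in\operatorname{Aut}(M)$.

The *ccel-reduct* of $M$ is the order $(M,<)$ expanded by all definable subsets of $M$ and all definable convex equivalence relations on $M$. Two structures on the same set are *definitionally equivalent* if they have the same definable relations.

Let $E$ be a definable convex equivalence relation and $k\in\mathbb Z$. Write $S_E^k(y)$ for the class $k$ steps after the class of $y$ in the ordered quotient, if it exists. For a class $K$, the notation $x\le K$ means that $x<K$ or $x\in K$, and $K\le x$ is defined dually. A comparison with a nonexistent class is false. Following [8], a *$u$-convex formula* is either a unary formula or the conjunction of a unary formula $\psi(x)$ with one of

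$$
S^{-m}_{E_1}(y)\le x<S^{-n}_{E_2}(y),\qquad
S^{-m}_{E_1}(y)\le x\le S^{n}_{E_2}(y),\qquad
S^{m}_{E_1}(y)<x\le S^{n}_{E_2}(y).
$$

Here $m,n\ge0$, and $E_1,E_2$ are definable convex equivalence relations.

We also use a simpler family of formulas. Put

$$N_E(x,y)=\text{the number of $E$-classes that meet }\{z:x\le z\le y\}.$$

This number may be infinite, and it is $0$ when $y<x$. For $n\in\mathbb N$, the condition $N_E(x,y)\le n$ is first-order. We call it a *counting formula*.

**Theorem** (Tanović–Moconja–Ilić [8]). *The following are equivalent.*

1. *$T$ satisfies (SLB).*
2. *Every formula is equivalent modulo $T$ to a Boolean combination of unary formulas and counting formulas.*
3. *Every formula is equivalent modulo $T$ to a Boolean combination of $u$-convex formulas.*
4. *Every model of $T$ is definitionally equivalent to its ccel-reduct.*
5. *Some model of $T$ is definitionally equivalent to its ccel-reduct.*

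The equivalence of (1), (4) and (5) is Theorem 1 of [8], and (1)⇒(3) is Theorem 2 of [8]. Condition (2) is a convenient reformulation.

### Previous work

The subject goes back to Rubin's study of colored orders [5]. A binary relation $R$ is *monotone* if

$$x'\le x,\quad R(x,y),\quad y\le y'\qquad\text{imply}\qquad R(x',y').$$

Simon [6, Proposition 4.1] proved that a colored order with monotone relations eliminates quantifiers once all definable unary sets and monotone relations are named. Acosta López [1, Proposition 3.3] gave an explicit elimination procedure for colored orders. Moconja and Tanović [4] described the definable binary relations of weakly quasi-o-minimal theories. These results start from hypotheses on the basic relations or the definable sets, whereas (SLB) is a hypothesis on automorphisms.

To my knowledge, the only previous proof of the Theorem is the one in [8]. It has four stages.

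- From (SLB) it derives binarity and a finiteness condition (LF) on types over initial parts (§2).
- Using interval types, it shows that every initial part definable with parameters needs only one parameter, and it describes these initial parts (§3).
- It describes sets definable with one parameter in terms of "almost convex" equivalence relations (§4).
- It uses (SLB) again to eliminate those relations (§5).

That route also gives results under hypotheses weaker than (SLB), which we do not address.

### What is new

The contribution is the proof of (1)⇒(2). We use the lattice structure of the automorphism group to handle tuples of every length at once. This removes the need for a separate proof of binarity, for (LF), for interval types, for the reduction to one parameter, and for almost convex equivalence relations. The proof uses only compactness and the existence of saturated, homogeneous models. In particular, it does not use Simon's theorem, which comes out as a by-product in Section 4.

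Several ingredients have precedents, though all are proved here.

- Restricting an order automorphism to its intervals of support is standard for lattice-ordered permutation groups; compare the depressible groups of [3].
- The max–min formula in Lemma 2 is the device from the lattice proof of the Stone–Weierstrass theorem [7]. See [2, 9] for related results on sublattices of products.
- The equivalence relation in Lemma 3 comes from [8, Lemma 3.9], and the count of types over one point resembles [8, Proposition 2.10].
- The easy implication (5)⇒(1) follows the argument of [8, Lemma 2.6].

## 2. Three lemmas

Put $\lambda=2^{|L|+\aleph_0}$. Fix a $\lambda^+$-saturated model $U\models T$ in which any two finite tuples of the same type are conjugate under $G=\operatorname{Aut}(U)$. Maxima and minima of maps $U\to U$ are taken pointwise.

**Lemma 1.** *Assume (SLB), and let $f,g\in G$.*

*(a) If $K$ is convex and $f$-invariant, then $f_K\in G$.*

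*(b) The maps $\max(f,g)$ and $\min(f,g)$ belong to $G$.*

*Proof.* (a) We may assume $K\neq\emptyset$. Both $C=\{x:x<K\}$ and $C\cup K$ are $f$-invariant initial parts, and $f_K=f_{C\cup K}\circ(f_C)^{-1}$.

(b) We have $\max(f,g)=g\circ\max(g^{-1}f,\mathrm{id})$, and likewise for $\min$. So we may assume $g=\mathrm{id}$. The set $P=\{x:x<f(x)\}$ is $f$-invariant, and

$$\max(f,\mathrm{id})=f_P,\qquad \min(f,\mathrm{id})=f\circ(f_P)^{-1}.$$

It therefore suffices to show that $f_P\in G$.

If $x\in P$, then $[x,f(x)]\subseteq P$, because $x<y\le f(x)$ gives $y\le f(x)<f(y)$. Applying this to both $x$ and $f^{-1}(x)$ shows that every maximal convex subset $K$ of $P$ is $f$-invariant. By (a), $f_K\in G$. These sets $K$ partition $P$, so on any finite tuple $f_P$ agrees with a product of finitely many of the $f_K$. Hence the permutation $f_P$ preserves every formula. ∎

**Lemma 2.** *Assume that $G$ is closed under $\max$ and $\min$. Let $\bar a,\bar b\in U^r$. Suppose that $\operatorname{tp}(a_i)=\operatorname{tp}(b_i)$ for all $i$, and that*

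$$R(a_i,a_j)\ \Longrightarrow\ R(b_i,b_j)$$

*for all $i\ne j$ and all definable monotone relations $R$. Then $\operatorname{tp}(\bar a)=\operatorname{tp}(\bar b)$.*

*Proof.* We first find, for all $i,j$, an automorphism $f_{ij}\in G$ with

$$f_{ij}(a_i)\ge b_i\qquad\text{and}\qquad f_{ij}(a_j)\le b_j.$$

If $i=j$, take any automorphism sending $a_i$ to $b_i$. Suppose $i\neq j$. For each $\varphi\in p=\operatorname{tp}(a_i,a_j)$, the formula

$$R_\varphi(x,y):=\exists u\,\exists v\,\bigl(x\le u\ \wedge\ \varphi(u,v)\ \wedge\ v\le y\bigr)$$

defines a monotone relation. It holds of $(a_i,a_j)$, and hence of $(b_i,b_j)$. Thus $p(u,v)\cup\{b_i\le u,\ v\le b_j\}$ is finitely satisfiable. Realize it in $U$, and let $f_{ij}$ send $(a_i,a_j)$ to the realization.

Now set

$$f=\max_i\,\min_j\,f_{ij}\ \in G.$$

For every $k$,

$$b_k\ \le\ \min_j f_{kj}(a_k)\ \le\ f(a_k)\ \le\ \max_i f_{ik}(a_k)\ \le\ b_k.$$

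So $f(\bar a)=\bar b$. ∎

**Lemma 3.** *Assume (SLB). Let $R$ be a definable monotone relation and let $b\in U$. Then there is a counting formula or negated counting formula $\beta(x,y)$ such that*

$$U\models\forall x\,\bigl(R(x,b)\leftrightarrow\beta(x,b)\bigr).$$

*Proof.* The sets $R_x=\{y:R(x,y)\}$ are upward closed and decrease as $x$ increases. Hence $R_x=R_{x'}$ defines a convex equivalence relation $E(x,x')$, without parameters. Define $J\subseteq H$ by

$$
\begin{aligned}
H&=[b,\infty), & J&=\{x\ge b: R(x,b)\} &&\text{if } R(b,b),\\
H&=(-\infty,b], & J&=\{x\le b:\neg R(x,b)\} &&\text{if }\neg R(b,b).
\end{aligned}
$$

In both cases $J$ is convex and contains $b$. For $x\in J$, the set $R_x$ contains $H$ in the first case and is disjoint from $H$ in the second.

We claim that $J$ meets only finitely many $E$-classes. Let $x,x'\in J$ have the same type over $b$, and choose $f\in G$ with $f(b)=b$ and $f(x)=x'$. By Lemma 1(a), $f_H\in G$. Since $f_H(x)=x'$, we get $f_H(R_x)=R_{x'}$. But $f_H$ moves only points of $H$, and $R_x$ contains $H$ or is disjoint from it. So $f_H(R_x)=R_x$, and $E(x,x')$ holds.

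There are at most $\lambda$ types over $b$, so $J$ is covered by at most $\lambda$ classes of $E$. Since $J$ is definable over $b$ and $U$ is $\lambda^+$-saturated, finitely many of these classes cover $J$. This proves the claim. Let $n$ be the number of classes meeting $J$.

In the first case, for every $x\in U$,

$$R(x,b)\iff N_E(b,x)\le n.$$

Indeed, both sides hold if $x<b$. Both hold if $x\in J$, since then $[b,x]\subseteq J$. Otherwise $x>J$ and $R(x,b)$ fails. Then $x$ is not $E$-equivalent to any point of $J$, so $[b,x]\supseteq J\cup\{x\}$ meets more than $n$ classes.

In the second case, the same check for $x>b$, $x\in J$ and $x<J$ gives

$$\neg R(x,b)\iff N_E(x,b)\le n.\qquad∎$$

## 3. Proof of the Theorem

We use a standard consequence of compactness.

> $(\ast)$ Let $\Delta$ be a set of formulas in the variables $x_1,\dots,x_r$. Suppose that any two tuples in $U^r$ satisfying the same members of $\Delta$ have the same type. Then every formula in these variables is equivalent modulo $T$ to a Boolean combination of members of $\Delta$.

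**(1)⇒(2).** Let $\bar a,\bar b\in U^r$ satisfy the same unary and counting formulas. In particular, $\operatorname{tp}(a_j)=\operatorname{tp}(b_j)$ for all $j$. Fix $i\neq j$ and a definable monotone relation $R$. Apply Lemma 3 to $R$ and $b_j$ to obtain $\beta$. The unary formula $\forall x\,(R(x,y)\leftrightarrow\beta(x,y))$ holds of $b_j$, so it also holds of $a_j$. Therefore

$$R(a_i,a_j)\iff\beta(a_i,a_j)\iff\beta(b_i,b_j)\iff R(b_i,b_j).$$

By Lemmas 1(b) and 2, $\operatorname{tp}(\bar a)=\operatorname{tp}(\bar b)$. Now $(\ast)$ gives (2).

**(2)⇒(3).** We have

$$N_E(y,x)\le n\iff x<y\ \vee\bigvee_{0\le k<n}x\in S_E^k(y).$$

Each disjunct is equivalent to a $u$-convex formula with $\psi(x)$ equal to $x=x$. Writing $\mathbf 1$ for the equivalence relation with one class,

$$
\begin{aligned}
x<y&\iff S^0_{\mathbf 1}(y)\le x<S^0_{=}(y),\\
x\in S^0_E(y)&\iff S^0_E(y)\le x\le S^0_E(y),\\
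x\in S^k_E(y)&\iff S^{k-1}_E(y)<x\le S^k_E(y)\qquad(k\ge1).
\end{aligned}
$$

**(3)⇒(4)⇒(5).** In any model, every $u$-convex formula defines a relation that is definable in the ccel-reduct. Conversely, every relation definable in the ccel-reduct is $L$-definable. This gives (4), and (5) follows.

**(5)⇒(1).** In the model given by (5), every formula is equivalent to one built by connectives and quantifiers from $<$, unary formulas, and formulas defining convex equivalence relations. Since $T$ is complete, the same is true in every $M\models T$. So a permutation of $M$ is an automorphism as soon as it preserves the relations of the ccel-reduct.

Let $f\in\operatorname{Aut}(M)$ and let $C$ be an $f$-invariant initial part. Clearly $f_C$ preserves the order and all definable subsets of $M$. Let $E$ be a definable convex equivalence relation. The map $f_C$ preserves $E$ on pairs inside $C$ and on pairs outside $C$. It remains to show that

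$$E(a,b)\iff E(f(a),b)\qquad\text{for }a\in C,\ b\notin C.$$

If $E(a,b)$ holds, then by convexity the class of $b$ is the greatest class meeting $C$. Since $f(C)=C$, the map $f$ fixes this class setwise, so $E(f(a),b)$ holds. The same argument applied to $f^{-1}$ and $f(a)$ gives the converse. Hence $f_C\in\operatorname{Aut}(M)$. ∎

## 4. A by-product

This section is not needed for the Theorem. It shows that Lemma 2 also gives Simon's quantifier elimination, which is (c)⇒(b) below, together with a characterization of his structures by their automorphisms.

**Proposition.** *For $T$, $U$ and $G$ as above, without assuming (SLB), the following are equivalent.*

*(a) $G$ is closed under $\max$ and $\min$.*

*(b) Every formula is equivalent modulo $T$ to a Boolean combination of unary formulas and formulas defining monotone relations.*

*(c) $U$ is definitionally equivalent to an expansion of $(U,<)$ by unary predicates and monotone relations.*

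*Proof.* Lemma 2 and $(\ast)$ give (a)⇒(b), and (b)⇒(c) is immediate.

Assume (c), let $f,g\in G$, and put $h=\max(f,g)$ and $k=\min(f,g)$. These are increasing bijections, with inverses $\min(f^{-1},g^{-1})$ and $\max(f^{-1},g^{-1})$ respectively. Each sends every $x$ to $f(x)$ or $g(x)$, so each preserves the unary predicates.

Let $R$ be one of the monotone relations, and suppose $R(a,b)$. If, say, $h(a)=f(a)$, then $R(f(a),f(b))$ and $f(b)\le h(b)$ give $R(h(a),h(b))$. If, say, $k(b)=f(b)$, then $k(a)\le f(a)$ and $R(f(a),f(b))$ give $R(k(a),k(b))$. The same reasoning applies to $h^{-1}$ and $k^{-1}$, which have the same form. So $h,k\in G$. ∎
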